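\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ot}{\otimes}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
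\newcommand{\fl}{\mathfrak{l}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\distQ}{\operatorname{dist}_{\mathrm Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spec}{\operatorname{sp}}

\title[Jackson and Bernstein inequalities]{Jackson and Bernstein inequalities for quantum Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which Lipschitz elements on the Podle\'s sphere are approximated by polynomials of degree $N$. Up to absolute constants it is the reciprocal of the $q$-integer $[N+1]$. It is attained without increasing the Lipschitz seminorm, and no space of the same dimension does better. The same rate is optimal on every irreducible quantum flag manifold, uniformly in $q\in(0,1]$.
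\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Rieffel's non-commutative metric geometry \cite{Rie:MSA,Rie:GHD}, a compact metric space is replaced by a unital $C^*$-algebra with a seminorm that plays the part of the Lipschitz constant. The model example is the seminorm $L_D(x)=\|[D,x]\|$ of a spectral triple. It has two natural domains: an algebra of polynomials, where one can compute, and the Lipschitz algebra of all elements with bounded commutator, where it is denoted $L_D^{\max}$. Passing from the first to the second is a problem in approximation theory. On the circle, Fej\'er's theorem shows that the passage is possible, while the inequalities of Jackson and Bernstein show that the error in degree $N$ has exact order $1/N$. Jackson's theorem extends to spheres and to compact homogeneous spaces \cite{NS,Rag}.

For the Podle\'s sphere $S_q^2$ with the D\k{a}browski--Sitarz operator $D_q$ \cite{DS}, the counterpart of Fej\'er's theorem is due to Aguilar, Kaad and Kyed. Using the quantum Berezin transform of \cite{AKK1} and the compactness theorem of \cite{AK}, they proved that for every $\varepsilon>0$ and every Lipschitz element $x$ there is a polynomial $y$ with
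\begin{equation}\label{eq:AKK}
L_{D_q}(y)\leq L_{D_q}^{\max}(x)\quad\text{and}\quad \|x-y\|\leq\varepsilon L_{D_q}^{\max}(x).
\end{equation}
They concluded that the two seminorms are at quantum Gromov--Hausdorff distance zero \cite[Theorems A and B]{AKK2}. Kaad and Kyed have since obtained the analogous result for quantum $SU(2)$ \cite{KK1}. More recently, building on \cite{MK}, they constructed convergent fuzzy approximations of the quantum projective spaces \cite{KK2}. Convergence theorems for truncations and smoothings on general compact quantum groups are found in \cite{Rie:CFT,Lei,CGH}. The results just quoted are qualitative, and we are not aware of an earlier determination of the optimal rate on a $q$-deformed space.

Here we find this rate, together with its dependence on $q$. Write
\[
\inn{n}:=1+q^2+\dots+q^{2n-2},\qquad [n]:=q^{1-n}\inn{n},
\]
and let $F_q^N\subseteq C(S_q^2)$ be the quantum fuzzy sphere, that is, the $(N+1)^2$-dimensional space of polynomials of degree at most $N$.

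\begin{theoremletter}\label{A}
For all $q\in(0,1]$ and $N\in\nn_0$ there is a unital completely positive map $J_N\colon C(S_q^2)\to F_q^N$ such that every Lipschitz element $x$ satisfies
\[
L_{D_q}(J_Nx)\leq L_{D_q}^{\max}(x)\quad\text{and}\quad\|x-J_Nx\|\leq\frac{14}{[N+1]}\,L_{D_q}^{\max}(x).
\]
In particular $\distQ\big((F_q^N,L_{D_q});(C(S_q^2),L_{D_q}^{\max})\big)\leq 14/[N+1]$.
\end{theoremletter}

For fixed $q<1$, a bound of order $q^N$ can be obtained for the Berezin transform by combining \cite[Proposition 5.1]{AKK2} with \cite{GKK}. That transform is not optimal uniformly in $q$, since its error at $q=1$ has order $N^{-1/2}$. The rate in Theorem \ref{A} cannot be improved, even if one gives up linearity, the control of the seminorm, and the use of polynomials.

\begin{theoremletter}\label{B}
There is an absolute constant $c>0$ such that the following hold for all $q\in(0,1]$ and $N\in\nn_0$.
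\begin{itemize}
\item[(i)] For every subspace $X\subseteq C(S_q^2)$ of dimension at most $(N+1)^2$ there is a polynomial $x$ with $L_{D_q}(x)\leq1$ and $\dist(x,X)\geq c/[N+1]$.
\item[(ii)] Every compact quantum metric space of linear dimension at most $(N+1)^2$ has quantum Gromov--Hausdorff distance at least $c/[N+1]$ from $(C(S_q^2),L_{D_q}^{\max})$.
\end{itemize}
\end{theoremletter}

Thus the least degree $N$ for which \eqref{eq:AKK} can always be achieved satisfies $[N]<14/\varepsilon$ and $[N+1]\geq c/\varepsilon$. It has order $1/\varepsilon$ on the classical sphere, and equals $\log\varepsilon/\log q+O_q(1)$ when $q<1$.

The sphere is the simplest irreducible flag manifold $M=G/H$. The others are the Grassmannians, the quadrics, the Lagrangian and orthogonal Grassmannians, and two exceptional spaces. Each deformation $M_q$ carries spaces of polynomials $F_q^N$ and a first order seminorm $L$, which equals $L_{D_q}$ for the sphere. Both are defined in Section \ref{s:prelim}, along with the extension $L^{\max}$.

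\begin{theoremletter}\label{C}
For every irreducible flag manifold $M$ there are constants $c,C>0$ such that the following hold for all $q\in(0,1]$ and $N\in\nn_0$.
\begin{itemize}
\item[(i)] There is a unital completely positive map $J_N\colon C(M_q)\to F_q^N$ with
\[
\|x-J_Nx\|\leq\frac{C}{[N+1]}\,L^{\max}(x),\qquad x\in C(M_q).
\]
\item[(ii)] $L(y)\leq C[N+1]\,\|y\|$ for all $y\in F_q^N$.
\item[(iii)] Both conclusions of Theorem \ref{B} hold for $(C(M_q),L^{\max})$, with $\dim F_q^N$ in place of $(N+1)^2$.
\end{itemize}
\end{theoremletter}

When $G$ is of classical type, the first order derivatives assemble into a matrix-valued derivation. Its norm $L_W$, defined in Section \ref{s:contr}, again equals $L_{D_q}$ for the sphere, and it is not increased by the approximation.

\begin{theoremletter}\label{D}
Let $M$ be an irreducible flag manifold of classical type. There are constants $c,C>0$, independent of $q$ and $N$, such that $L\leq L_W\leq Cq^{-C}L$, the maps in Theorem \ref{C} satisfy $L_W(J_Nx)\leq L_W^{\max}(x)$, and
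\[
\frac{c\,q^{C}}{[N+1]}\leq\distQ\big((F_q^N,L_W);(C(M_q),L_W^{\max})\big)\leq\frac{C}{[N+1]}.
\]
\end{theoremletter}

The map $J_N$ is convolution with a state concentrated near the counit. A classical kernel, written in terms of characters, uses degree about $(1-q)^{-1}$ to reach the length scale $1-q$. Each remaining unit of degree is spent on multiplication by a highest weight coefficient, which acts as a dilation with ratio $q$. Most of the work for Theorem \ref{C} lies in showing that this dilation shrinks distances, with constants that remain bounded as $q\to0$ and as $q\to1$.

Two questions are left open. We do not determine the best constants. We also do not know whether, beyond the sphere, the optimal rate can be attained without increasing $L$ itself, and we have no version of Theorem \ref{D} for the two exceptional spaces.

\medskip
\paragraph{\textbf{Notation.}}
Inner products are conjugate linear in the first variable, and ucp stands for unital completely positive. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $M$ and, where it occurs, on the highest weight of the module $W$. Numbered constants are fixed.

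\section{Preliminaries}\label{s:prelim}

\subsection{Compact quantum metric spaces}
We use compact quantum metric spaces $(X,L)$, admissible Lip-norms and the distance $\distQ$ in the operator system formulation of \cite[Section 2.1]{AKK2}. Recall that a densely defined $*$-invariant seminorm with kernel $\cc1$ is a Lip-norm exactly when its unit ball has totally bounded image in $X/\cc1$ \cite[Theorem 1.8]{Rie:MSA}. Part (i) of the next lemma is \cite[Proposition 8.5]{Rie:GHD}, and part (ii) adapts a standard argument from the theory of widths.

\begin{lemma}\label{l:dist}
Let $(X,L)$ be a compact quantum metric space.
\begin{itemize}
\item[(i)] Let $F\subseteq\operatorname{Dom}(L)$ be a finite dimensional operator subsystem, and let $J\colon X\to F$ be ucp with $L(Jx)\leq L(x)$ and $\|x-Jx\|\leq\varepsilon L(x)$ on $\operatorname{Dom}(L)$. Then $\distQ((F,L);(X,L))\leq\varepsilon$.
\item[(ii)] Let $\cG\subseteq\operatorname{Dom}(L)$ be a finite dimensional $*$-invariant subspace on which $L\leq\Lambda\|\cdot\|$. For every subspace $X'\subseteq X$ with $\dim X'<\dim\cG$ there is a $y\in\cG$ with $L(y)\leq1$ and $\dist(y,X')\geq1/\Lambda$. Moreover, every compact quantum metric space $(X',L')$ with $\dim X'<\dim\cG$ has distance at least $1/(2\Lambda)$ from $(X,L)$.
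\end{itemize}
\end{lemma}

\begin{proof}[Proof of (ii)]
By the theorem of Krein, Krasnosel'skii and Milman \cite[Chapter II]{Pin}, there is a $y\in\cG$ with $\dist(y,X')=\|y\|=1/\Lambda$. This is the first claim.

For the second, let $\widetilde L$ be admissible on $X\oplus X'$, and let $\Sigma$ be the sphere of radius $1/(2\Lambda)$ in $\cG_{\mathrm{sa}}$. For each $y\in\Sigma$ there is an $x'\in X'_{\mathrm{sa}}$ with $\widetilde L(y,x')<1$, and the same $x'$ serves in a neighbourhood of $y$. A partition of unity gives a continuous map $g\colon\Sigma\to X'_{\mathrm{sa}}$ with $\widetilde L(y,g(y))<1$. Replacing $g(y)$ by $\frac12(g(y)-g(-y))$ makes it odd. By the Borsuk--Ulam theorem, $g(y)=0$ for some $y$. A state $\phi$ on $X$ with $|\phi(y)|=\|y\|$ then has distance at least $1/(2\Lambda)$ from every state on $X'$.
\end{proof}

\subsection{Irreducible quantum flag manifolds and the Podle\'s sphere}
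Let $G$ be a simply connected compact Lie group with simple complexified Lie algebra $\fg$. Let $\alpha_i$ be the simple roots, $\theta$ the highest root and $\varrho$ the half-sum of the positive roots. We normalise $(\theta,\theta)=2$ and put $q_i:=q^{(\alpha_i,\alpha_i)/2}$. The Hopf $*$-algebra $\cU_q(\fg)$ has generators $E_i$, $F_i=E_i^*$ and $K_i^{\pm1}$, with
\[
\Delta(E_i)=E_i\ot K_i+K_i^{-1}\ot E_i,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q_i-q_i^{-1}}.
\]
All modules are finite dimensional unitary weight modules, and $K_i$ acts on weight $\mu$ by $q^{(\mu,\alpha_i)/2}$. For $q=1$ we use $\cU(\fg)$ and put $K_i=1$. The irreducible module of highest weight $\lambda$ is $V_\lambda$, with unit highest weight vector $v_\lambda$.

The matrix coefficients $c_{w,v}\colon X\mapsto\inn{w,Xv}$ span a Hopf $*$-algebra $\cO(G_q)$, in which $c_{w,v}c_{w',v'}=c_{w\ot w',v\ot v'}$. Each module $V$ gives a unitary corepresentation $u^V\in\End(V)\ot\cO(G_q)$. We put $\partial_Xc_{w,v}:=c_{w,Xv}$ and write $\res_i\colon C(G_q)\to C(SU_{q_i}(2))$ for the restriction maps.

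We use the following standard facts; see \cite{KS,NT}. Weight multiplicities, fusion rules and branching to Levi subalgebras do not depend on $q$. In a tensor product of two irreducible modules, the product of a highest and a lowest weight vector is cyclic. The quantum group $G_q$ is co-amenable, so the Haar state $h$ is faithful and the counit $\epsilon$ is bounded on $C(G_q)$. Finally, unitarity of the conjugate corepresentation gives
\begin{equation}\label{eq:norm}
\|c_{w,v}\|\leq q^{(\wt v-\wt w,\varrho)}\qquad\text{for unit weight vectors }v,w.
\end{equation}

Fix an index $s$ such that $\alpha_s$ has coefficient one in $\theta$, and let $\varpi$ be the corresponding fundamental weight. The root $\alpha_s$ is long, so $q_s=q$, and $(\beta,\varpi)$ is the coefficient of $\alpha_s$ in $\beta$. The Cartan part and the $E_i,F_i$ with $i\neq s$ generate the Levi subalgebra $\cU_q(\fl)$. It defines a quantum subgroup $H_q$, whose Haar state $h_H$ we also view as a state on $C(G_q)$. The algebra $\cO(M_q)$ is spanned by the $c_{w,v}$ with $v$ fixed by $H_q$, and its closure is $C(M_q)$.

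Let $\cO^{\leq n}$ be the span of the coefficients of those $V_\lambda$ with $(\lambda,\theta)\leq n$. This is a $*$-invariant algebra filtration, and the polynomials of degree at most $N$ are
\[
F_q^N:=\cO(M_q)\cap\cO^{\leq2N}.
\]
Since all long roots are conjugate,
\begin{equation}\label{eq:long}
|(\mu,\beta)|\leq(\lambda,\theta)\quad\text{for every weight $\mu$ of $V_\lambda$ and every long root $\beta$.}
\end{equation}

We need two classical facts about the Hermitian symmetric space $M=G/H$. They concern branching rules only, and therefore hold for all $q$.
\begin{itemize}
\item[(S1)] The space of $H$-fixed vectors in $V_\lambda$ has dimension at most one \cite[Chapter V]{Hel}. If it is non-zero then $V_\lambda$ is self-dual, because $g^{-1}\in HgH$ for all $g\in G$.
\item[(S2)] Each $V_{n\varpi}$ is multiplicity free under $\fl$. Its $\fl$-highest weights have the form $n\varpi-\sum_jm_j\gamma_j$ with $m_j\in\nn_0$, where the $\gamma_j$ are mutually orthogonal long roots with $(\gamma_j,\varpi)=1$. This is Schmid's theorem \cite{Sch} on the symmetric algebra of the nilradical $\mathfrak p_-$, applied to the quotient $V_{n\varpi}$ of $S(\mathfrak p_-)\ot\cc_{n\varpi}$.
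\end{itemize}
For $n=1$, \eqref{eq:long} forces $m_j\in\{0,1\}$. Hence every $\fl$-highest weight of $V_\varpi$ lies in the Weyl group orbit of $\varpi$.

If $V_\lambda$ has a fixed unit vector $o_\lambda$, we put $\varphi_\lambda:=c_{o_\lambda,o_\lambda}$. These elements span the $*$-algebra $\cZ$ of bi-invariant, or \emph{zonal}, polynomials. Its closure is denoted $Z$. For Grassmannians this algebra is described explicitly in \cite{DiSt}.

\begin{lemma}
Each $\varphi_\lambda$ is selfadjoint, and $Z$ is commutative.
\end{lemma}
\begin{proof}
By (S1), $\varphi_\lambda^*$ is a multiple of $\varphi_\lambda$, and both have counit one. Decomposing $o_\lambda\ot o_\mu$ into irreducible components shows that $\varphi_\lambda\varphi_\mu$ is a convex combination of the $\varphi_\nu$. It is therefore selfadjoint, so the two factors commute.
\end{proof}

Two elements will be used throughout:
\[
a:=c_{v_\varpi,v_\varpi}\in\cO^{\leq1}\qquad\text{and}\qquad Y:=1-\varphi_\theta\in\cZ\cap F_q^1 .
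\]
We have $0\leq Y\leq2$. We also have $a^*=c_{v_-,v_-}$, where $v_-$ is a unit lowest weight vector of $V_\varpi^*$.

For $G=SU(2)$ our $E,F,K$ are the $f,e,k$ of \cite{AKK1,AKK2}. The fundamental corepresentation is $\big(\begin{smallmatrix}a^*&-qb\\ b^*&a\end{smallmatrix}\big)$, where $b$ is normal and
\[
ba=qab,\qquad b^*a=qab^*,\qquad a^*a+q^2bb^*=1=aa^*+bb^*.
\]
Put $A:=bb^*$ and $B:=ab^*$. The space $F_q^N$ has a basis consisting of the monomials $B^jA^i$ and $(B^*)^jA^i$ with $i+j\leq N$, and $\cZ=\cc[A]$. The spectrum $\spec A$ is $\{0\}\cup\{q^{2j}\mid j\in\nn_0\}$ for $q<1$ and $[0,1]$ for $q=1$. For general $M$, the map $\res_s$ sends $a$ to $a$, and by \eqref{eq:long} it sends $F_q^N$ into the corresponding space for $S_q^2$.

\subsection{Lipschitz seminorms and zonal convolution}
Put $d:=q^{-1/2}\partial_{E_s}$. It satisfies
\begin{equation}\label{eq:leibniz}
d(xy)=d(x)\,\partial_{K_s}(y)+\partial_{K_s}^{-1}(x)\,d(y),\qquad da=0,\qquad\partial_{K_s}a=q^{1/2}a,
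\end{equation}
so it restricts to a derivation $\cO(M_q)\to\cO(G_q)$. We define
\[
L(x):=\max\{\|dx\|,\|d(x^*)\|\},\qquad x\in\cO(M_q).
\]
On the sphere, $[D_q,x]$ is the off-diagonal matrix with entries $dx$ and $-d(x^*)^*$ \cite[Section 2.2]{AKK2}, so $L=L_{D_q}$. In general $\res_s$ commutes with $d$, preserves $\epsilon$, and does not increase $L$.

For a bounded functional $\phi$ on $C(G_q)$, put $x_\phi:=(\phi\ot1)\Delta(x)$. This operation commutes with every $\partial_X$. Hence
\begin{equation}\label{eq:slice}
L(x_\phi)\leq\|\phi\|L(x),\qquad\text{and clearly}\qquad\epsilon(x_\phi)=\phi(x).
\end{equation}
A \emph{polynomial state} is a state $\omega_\xi:=h(\xi^*\cdot\xi)/h(\xi^*\xi)$ with $0\neq\xi\in\cO(G_q)$. If $\xi\in\cO^{\leq N}$, then $\omega_\xi$ vanishes on the coefficients of $V_\lambda$ whenever $(\lambda,\theta)>2N$. Thus $x_\phi$ is a polynomial for every $x\in C(M_q)$ and every polynomial state $\phi$, and we may define
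\[
L^{\max}(x):=\sup\{L(x_\phi)\mid\phi\text{ a polynomial state}\}\in[0,\infty].
\]
By co-amenability there are polynomial states $\phi_n$ converging weakly to $\epsilon$, and then $x_{\phi_n}\to x$ in norm. So $L^{\max}$ extends $L$, and
\begin{equation}\label{eq:limit}
\text{every $x$ is a norm limit of polynomials $x_n$ with $L(x_n)\leq L^{\max}(x)$.}
\end{equation}
On the sphere we have $L^{\max}\leq L_{D_q}^{\max}$, since $L_{D_q}^{\max}(x_\phi)\leq L_{D_q}^{\max}(x)$ for vector states $\phi$ \cite[Lemma 4.3]{AKK2}.

Let $\EE:=(h_H\ot1)\Delta\colon C(M_q)\to Z$. A state $\mu$ on $Z$ defines the ucp map $J_\mu:=(1\ot\mu\EE)\Delta$ on $C(M_q)$, which we call a \emph{zonal convolution}. It satisfies $J_\mu c_{w,o_\lambda}=\mu(\varphi_\lambda)c_{w,o_\lambda}$, so
\begin{equation}\label{eq:range}
J_{\omega_\xi}(C(M_q))\subseteq F_q^N\qquad\text{for }0\neq\xi\in\cO^{\leq N}.
\end{equation}
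On the sphere, $\xi=a^N$ gives the quantum Berezin transform. For a state $\mu$ on $C(M_q)$ or $C(G_q)$, put
\[
\rho(\mu):=\sup\{|\mu(x)-\epsilon(x)|\mid x\in\cO(M_q),\ L(x)\leq1\}.
\]
The following slicing argument is the one used in \cite[Proposition 5.1]{AKK2}.

\begin{lemma}\label{l:rho}
For a state $\mu$ on $C(M_q)$, a state $\phi$ on $C(G_q)$ and $x\in\cO(M_q)$,
\[
\|x-(1\ot\mu)\Delta(x)\|\leq\rho(\mu)L(x)\qquad\text{and}\qquad\rho(\phi*\mu)\leq\rho(\phi)+\rho(\mu).
\]
If $\mu=\mu\EE$, the supremum defining $\rho(\mu)$ may be taken over selfadjoint $x\in\cZ$.
\end{lemma}
\begin{proof}
A functional $\psi$ of norm one sends $x-(1\ot\mu)\Delta(x)$ to $(\epsilon-\mu)(x_\psi)$, so \eqref{eq:slice} gives the first inequality. Applying $\phi$ to it gives the second. For the last claim, note that $L(\EE x)\leq L(x)$ and $\epsilon\EE=\epsilon$. Then multiply by a phase and take the real part.
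\end{proof}

\section{Zonal convolution is a Lip-norm contraction}\label{s:contr}

The Berezin transform of the sphere is a contraction because the gradient is unitarily conjugate to a matrix of derivatives acting from the other side \cite[Proposition 3.11]{AKK1}. An identity of the same kind for projective spaces is proved by direct computation in \cite{KK2}. We obtain such identities from the $R$-matrix.

For $q<1$, the universal $R$-matrix \cite{KS,NT} has the form $\cR=Q\sum_{\beta\geq0}\Theta_\beta$. Here $Q$ acts on weights $(\mu,\nu)$ by $q^{(\mu,\nu)}$. Up to Cartan factors, $\Theta_\beta$ is a combination of tensors whose first leg is a monomial of weight $\beta$ in the $E_i$, and whose second leg is a monomial of weight $-\beta$ in the $F_i$. We have $\Theta_0=1$, $\Theta_{\alpha_s}=(1-q^{-2})K_sE_s\ot K_s^{-1}F_s$ and
\[
\cR\Delta(X)=\Delta^{\mathrm{op}}(X)\cR,\qquad\cR^*=\cR_{21},\qquad(S\ot1)\cR=\cR^{-1}.
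\]
Put $\cD:=(\cR-\cR_{21}^{-1})/(q-q^{-1})$. For $q=1$, let $\cD\in\fg\ot\fg$ be the split Casimir element. In both cases $\cD\Delta(X)=\Delta^{\mathrm{op}}(X)\cD$.

Representing the second leg of $\cD$ on a module $W$ gives a linear map $\cD_W\colon\cO(G_q)\to\End(W)$. In Sweedler notation, we define
\[
\nabla x:=\cD_W(x_{(2)})\ot x_{(1)},\qquad L_W(x):=\|\nabla x\|,\qquad x\in\cO(M_q).
\]
The inequality \eqref{eq:slice} holds for $L_W$. We define $L_W^{\max}$ in the same way as $L^{\max}$, and \eqref{eq:limit} holds for it as well.

\begin{prop}\label{p:contr}
We have $L_W(J_\mu x)\leq L_W(x)$ for every state $\mu$ on $Z$ and every $x\in\cO(M_q)$.
\end{prop}
\begin{proof}
Put $\nabla'x:=\cD_W(x_{(1)})\ot x_{(2)}\in\End(W)\ot\cO(M_q)$. For each module $V$, the intertwining property of $\cD$ reads $\cD_{12}u^V_{13}u^W_{23}=u^W_{23}u^V_{13}\cD_{12}$. Slicing the first leg gives
\[
(\nabla'x)\,u^W=u^W\,\nabla x.
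\]
Thus $L_W(x)=\|\nabla'x\|$. Now $\nabla'J_\mu=(1\ot J_\mu)\nabla'$ by coassociativity, and $J_\mu$ is ucp.
\end{proof}

Suppose now that $G$ is of classical type. Let $W$ be a spin or half-spin module if $M$ is a quadric, and the vector module otherwise. Then $(\wt w,\varpi)$ takes exactly two values on $W$. We write $W=W_+\oplus W_-$ accordingly, with the larger value on $W_+$.

\begin{prop}\label{p:equiv}
For this $W$, the map $\nabla$ is a derivation with $\nabla(x^*)=-(\nabla x)^*$, and $L\leq L_W\leq Cq^{-C}L$. On the sphere, $L_W=L$.
\end{prop}
\begin{proof}
Let $P$ be the irreducible $\cU_q(\fl)$-module of lowest weight $\alpha_s$. Choose an orthonormal basis of weight vectors $p_j=X_jp_0$, where $p_0$ is the lowest, $X_j\in\cU_q(\fl)$ and $X_0=1$. For $\lambda\neq0$ the vector $E_so_\lambda$ is non-zero and is killed by $F_i$ for $i\neq s$. It therefore generates a copy of $P$.

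Let $q<1$. For $\beta\neq0$, the vector $\Theta_\beta(o_\lambda\ot w)$ vanishes unless $(\beta,\varpi)=1$, and only monomials ending in $E_s$ contribute. Hence
\begin{equation}\label{eq:Tj}
\frac{\cR-1}{q-q^{-1}}(o_\lambda\ot w)=\sum_jX_jE_so_\lambda\ot T_jw
\end{equation}
for operators $T_j\colon W_+\to W_-$ of weight $-\wt p_j$ which do not depend on $\lambda$. The $\alpha_s$-strings in $W$ have at most two elements, so the formula for $\Theta_{\alpha_s}$ gives $T_0=q^{-1/2}F_s$, where $F_s$ acts as a non-zero partial isometry. Since $\partial_X(x^*)=(\partial_{S(X)^*}x)^*$ and $((S\ot1)\cR)^*=\cR_{21}^{-1}$, we obtain
\[
\nabla x=\nabla^+x-\nabla^+(x^*)^*,\qquad\nabla^+x:=\sum_jT_j\ot\partial_{X_jE_s}x .
\]
For $q=1$ the same formula follows by writing $\cD$ in terms of root vectors.

Each $\partial_{X_jE_s}$ is a derivation on $\cO(M_q)$. The two summands of $\nabla x$ occupy opposite corners, and $dx$ is a matrix entry of $\nabla^+x$. On the sphere it is the only entry. This proves everything except the upper bound.

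Let $(u_{ij})$ be the corepresentation of $H_q$ on $P$. The orthogonality relations give
\[
h_H(u_{0i}^*u_{0j})=\tau\delta_{ij},\qquad h_H(u_{i0}u_{j0}^*)=\tau'\delta_{ij},\qquad\text{with }\tau,\tau'\geq cq^C.
\]
With $\psi_j:=h_H(\,\cdot\,u_{j0}^*)/\tau'$ we have $\partial_{X_jE_s}x=(1\ot\psi_j)\Delta(\partial_{E_s}x)$. So $\|\partial_{X_jE_s}x\|\leq Cq^{-C}L(x)$, and it remains to bound the $T_j$ for $q<1$.

The composition of $\cR$ with the flip is a module map. By \eqref{eq:Tj}, $w\mapsto\sum_jT_jw\ot p_j$ is therefore an $H_q$-intertwiner $W\to W\ot P$. Taking the $p_0$-component gives $(T_0\ot1)u^W=u^W\sum_jT_j\ot u_{0j}$ over $H_q$, so $\sum_jT_j\ot u_{0j}$ has norm $q^{-1/2}$. Applying $h_H$ to its absolute square gives $\tau\sum_jT_j^*T_j\leq q^{-1}$.
\end{proof}

\section{The highest weight coefficient implements a dilation}\label{s:dil}

Throughout this section $q<1$. On the sphere we have $f(A)a=af(q^2A)$, and we now find the general form of this relation.

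Call a vector \emph{$m$-invariant} if it has weight $m\varpi$ and is killed by $E_i$ and $F_i$ for $i\neq s$. Let $\cA_m$ be the span of the $c_{w,v}$ with $v$ $m$-invariant, and let $\cZ_m$ be the span of those with both vectors $m$-invariant. Thus $\cA_0=\cO(M_q)$ and $\cZ_0=\cZ$. The next lemma is a filtered form of Stokman's description of $\cO(M_q)$ by Pl\"ucker coordinates \cite{Sto}.

\begin{lemma}\label{l:PRV}
Let $m,n\in\nn_0$, and let $v\in V:=V_{(n+m)\varpi}\ot V_{n\varpi}^*$ be the product of a highest and a lowest weight vector. Then $w\mapsto c_{w,v}$ is a bijection from $V$ onto $\cA_m\cap\cO^{\leq2n+m}$.
\end{lemma}
\begin{proof}
The map takes values in this space, and it is injective because $v$ is cyclic. By \cite[Theorem 2.1]{PRV}, the multiplicity of $V_\lambda$ in $V$ is the dimension of the space of $m$-invariant vectors in $V_\lambda$ that are killed by $E_s^{n+1}$. If $(\lambda,\theta)\leq2n+m$, the last condition is automatic by \eqref{eq:long}. The two spaces therefore have the same dimension.
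\end{proof}

The \emph{level} of a monomial in the $E_i$, or in the $F_i$, is the number of occurrences of the index $s$. Let $X$ be a monomial of level $k$ in the $F_i$, and let $X'$ be a monomial of level $k'$ in the $E_i$. We have $E_i(v\ot v_\varpi)=q^{\delta_{is}/2}E_iv\ot v_\varpi$ and $E_i(v_\varpi\ot v)=q^{-\delta_{is}/2}v_\varpi\ot E_iv$. Since $\inn{XX',c_{w,v}}=\inn{X^*w,X'v}$, it follows that
\begin{equation}\label{eq:pair}
\inn{XX',xa}=q^{(k+k')/2}\inn{XX',x},\qquad\inn{XX',ax}=q^{-(k+k')/2}\inn{XX',x}
\end{equation}
for all $x\in\cO(G_q)$. By the triangular decomposition, the functionals $XX'$ separate the points of each $\cA_m$.

\begin{prop}\label{p:sigma}
There is an algebra automorphism $\sigma$ of $\cZ$ such that $fa=a\sigma(f)$ for all $f\in\cZ$. It satisfies $\epsilon\sigma=\epsilon$ and $\sigma(Y)=q^2Y$. It preserves $\cZ\cap F_q^1$ and is diagonalisable there, with eigenvalues in $\{1,q^2,\dots,q^{2\ell}\}$ for an integer $\ell$ independent of $q$.
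\end{prop}
\begin{proof}
In Lemma \ref{l:PRV}, the subspace $\cZ_m\cap\cO^{\leq2n+m}$ corresponds to the $m$-invariant vectors $w$. Its dimension is therefore that of
\[
\operatorname{Hom}_{\fl}(\cc_{m\varpi}\ot V_{n\varpi},V_{(n+m)\varpi}).
\]
By (S2) this is at most the number of irreducible $\fl$-summands of $V_{n\varpi}$, with equality for $m=0$. Left and right multiplication by $a$ map $\cZ\cap F_q^n$ into $\cZ_1\cap\cO^{\leq2n+1}$, and they are injective by \eqref{eq:pair}. Both are therefore bijective. This defines $\sigma$ and shows that it preserves $\cZ\cap F_q^n$. It is multiplicative, and $\epsilon\sigma=\epsilon$ because $\epsilon(a)=1$.

For $f\in\cZ$ we have $\inn{XX',f}=0$ unless $k=k'$. So \eqref{eq:pair} gives
\[
\inn{XX',\sigma(f)}=q^{2k}\inn{XX',f}.
\]
Choose an integer $\ell$ with $(\lambda,\varpi)\leq\ell$ for all dominant $\lambda$ with $(\lambda,\theta)\leq2$. The functionals with $k>\ell$ vanish on $\cZ\cap F_q^1$, so $\prod_{k=0}^\ell(\sigma-q^{2k})$ vanishes on this space. Finally, $\inn{XX',\varphi_\theta}$ is zero for $k\geq2$ and equals $\inn{XX',1}$ for $k=0$. Hence $\inn{XX',Y}=0$ unless $k=1$, and $\sigma(Y)=q^2Y$.
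\end{proof}

Put $r_m:=(a^*)^ma^m\in\cZ$. Directly from the definitions,
\begin{equation}\label{eq:r}
r_1=\sigma(aa^*),\qquad r_{m+1}=r_1\sigma(r_m)=r_m\sigma^m(r_1).
\end{equation}

\begin{lemma}\label{l:inv}
Each $r_m$ is invertible in $Z$, and $\sigma$ preserves adjoints and positivity.
\end{lemma}
\begin{proof}
Say that a weight vector $w\in V_\varpi^{\ot n}$ has level $(n\varpi-\wt w,\varpi)$. If $w\in V_\varpi$ has level $k$, then \eqref{eq:pair} shows that $c_{w,v_\varpi}a=q^kac_{w,v_\varpi}$. If $k=0$, then $c_{w,v_\varpi}$ is a multiple of $a$.

Let $(w_j)$ be an orthonormal basis of weight vectors of $V_{n\varpi}\subseteq V_\varpi^{\ot n}$, and put $y_j:=c_{w_j,v_{n\varpi}}$. Suppose $w_j$ has level less than $n$. Then $y_j$ is a combination of products of $n$ elements $c_{w,v_\varpi}$, at least one of which is $a$. Hence $y_j\in\cO(G_q)a$. For the other $j$ we have $\|y_j\|\leq q^n$ by \eqref{eq:norm}. So, for some number $\Lambda$,
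\[
1=\sum_jy_j^*y_j\leq\Lambda\,a^*a+q^{2n}\dim V_{n\varpi}.
\]
The last term tends to zero as $n\to\infty$. Thus $a$ is bounded below, and so are its powers. The remaining claim follows from $\sigma(f)=r_1^{-1/2}a^*far_1^{-1/2}$.
\end{proof}

Next we compare $1-aa^*$ with the eigenvector $Y$. The proof uses the vacuum states of Soibelman's representations \cite{Soi}.

\begin{prop}\label{p:height}
There is a constant $C_0$ such that $1-aa^*\leq C_0Y$. Consequently,
\begin{equation}\label{eq:height}
0\leq1-\sigma^m(r_1)\leq C_0q^{2m+2}Y,\qquad m\in\nn_0 .
\end{equation}
\end{prop}
\begin{proof}
Let $(w_j)$ be an orthonormal basis of $V:=V_\varpi^*$. By Lemma \ref{l:PRV}, the ucp map
\[
\Psi\colon\End(V)\to F_q^1,\qquad\Psi(T):=\sum_{i,j}T_{ij}\,c_{w_i,v_-}^*c_{w_j,v_-},
\]
is bijective. It sends the projection onto $\cc v_-$ to $aa^*$. It is equivariant, so $Y=\Psi(T)$ for an $H_q$-intertwiner $T$. By (S2), $T$ is scalar on each irreducible summand of $V$. The scalar on $\cc v_-$ is $\epsilon(Y)=0$. It suffices to show that the scalar $t(q)$ on any other summand is at least $c$.

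Such a summand contains the weight $-\mathsf w\varpi\neq-\varpi$ for some Weyl group element $\mathsf w$. Choose $\mathsf w=s_{i_1}\cdots s_{i_k}$ of minimal length, so that $i_k=s$. Let $\nu_i$ be the pull-back under $\res_i$ of the state $\nu$ on $C(SU_{q_i}(2))$ with $\nu(b)=1$. Note that $\nu(aa^*)=0$. On each module, $S_i:=(1\ot\nu_i)(u)$ is a contraction. We need two of its properties.
\begin{itemize}
\item In spin $n/2$, the coefficient from the lowest to the highest weight vector is $(b^*)^n$. So $S_i$ sends a unit lowest weight vector to a unit highest weight vector.
\item In spin one, the middle column of the corepresentation consists of $1-(1+q_i^2)A$ and multiples of $B$ and $B^*$. So $S_i$ multiplies the zero weight vector by $-q_i^2$.
\end{itemize}

Put $\nu_{\mathsf w}:=\nu_{i_1}*\dots*\nu_{i_k}$. By the first property, $w:=S_{i_1}\cdots S_{i_k}v_-$ is a unit vector of weight $-\mathsf w\varpi$. Thus $\nu_{\mathsf w}(c_{w,v_-})=1$, and the cyclic vector $\Omega$ of $\nu_{\mathsf w}$ satisfies $u^V(v_-\ot\Omega)=w\ot\Omega$. Therefore
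\begin{equation}\label{eq:t}
t(q)=\inn{w,Tw}=\nu_{\mathsf w}(Y)=1-\inn{o_\theta,S_{i_1}\cdots S_{i_k}o_\theta}.
\end{equation}

Let $x_i\in V_\theta$ be a unit vector of weight $\alpha_i$, and put $n_i:=[2]_{q_i}^{-1/2}F_ix_i$, where the subscript indicates the base of the $q$-integer. These unit vectors form a basis of the zero weight space, since a zero weight vector orthogonal to all of them is $G_q$-invariant. On this space, the second property gives $S_i=1-(1+q_i^2)Q_i$, where $Q_i$ is the projection onto $\cc n_i$.

For $i\neq j$ we have $\inn{F_ix_i,F_jx_j}=\inn{E_jx_i,E_ix_j}$, an inner product in a space of dimension at most one. Moreover $\|E_ix_j\|^2=[-a_{ij}]_{q_i}$, where $(a_{ij})$ is the Cartan matrix. The Dynkin diagram is a tree, so the phases of the $x_i$ can be chosen such that
\[
\inn{n_i,n_j}=-\Big(\frac{[-a_{ij}]_{q_i}[-a_{ji}]_{q_j}}{[2]_{q_i}[2]_{q_j}}\Big)^{1/2},\qquad i\neq j .
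\]
This Gram matrix extends continuously to $q\in[0,1]$ and remains invertible. At $q=0$ it is the identity, because type $G_2$ does not occur. At $q=1$ it is the Gram matrix of the normalised simple roots.

Up to a phase, $o_\theta$ is the unit vector orthogonal to all $n_i$ with $i\neq s$. Hence \eqref{eq:t} extends to a continuous real function on $[0,1]$. For $0\leq q<1$ it is positive, since $\inn{n_s,o_\theta}\neq0$ implies $\|S_so_\theta\|<1$. For $q=1$ the $S_i$ are the simple reflections and $o_\theta$ is proportional to $\varpi$, so it is positive since $\mathsf w\varpi\neq\varpi$. By compactness, $t(q)\geq c$.

Applying $\sigma^{m+1}$ to $0\leq1-aa^*\leq C_0Y$ gives \eqref{eq:height}.
\end{proof}

\section{The dilation shrinks distances}\label{s:transport}

The aim of this section is to bound the distance to the counit by a multiple of $\sqrt Y$. On the sphere this is a computation on the quantised interval of \cite{GKK}.

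\begin{lemma}\label{l:interval}
Let $q\in(0,1]$. On $S_q^2$ we have $|f(t)-f(0)|\leq\pi\sqrt t\,L(f(A))$ for every polynomial $f$ and every $t\in\spec A$.
\end{lemma}
\begin{proof}
We have $dA=ab$ and $A\,ab=q^2ab\,A$. Hence $d(f(A))=ab\,g(A)$, where
\[
g(t)=\frac{f(t)-f(q^2t)}{(1-q^2)t}\quad(q<1),\qquad g=f'\quad(q=1).
\]
Assume $L(f(A))\leq1$. Since $(ab)^*ab=A(1-q^2A)$, we get $|g(t)|\leq(t(1-q^2t))^{-1/2}$ on $\spec A$. For $q<1$ it follows that
\[
|f(t)-f(q^2t)|\leq\frac{(1-q^2)t}{\sqrt{t(1-q^2t)}}\leq\int_{q^2t}^t\frac{\mathrm dx}{\sqrt{x(1-x)}} .
\]
Summing, or integrating when $q=1$, gives $|f(t)-f(0)|\leq2\arcsin\sqrt t\leq\pi\sqrt t$.
\end{proof}

\begin{lemma}\label{l:diam}
For $q<1$ and $x\in\cO(M_q)$ we have $\|x-\epsilon(x)1\|\leq CL(x)$.
\end{lemma}
\begin{proof}
On the sphere, Lemmas \ref{l:rho} and \ref{l:interval} give $\|x-h(x)1\|\leq\pi L(x)$. Hence $\rho(\phi)\leq2\pi$ for every state $\phi$ there. On $M_q$, the same bound follows for states which factor through $\res_s$. States which factor through $C(H_q)$ agree with $\epsilon$ on $\cO(M_q)$.

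Let $n$ be the number of positive roots. Reshetikhin and Yakimov express $h$ as a weighted trace on a tensor product of $n$ rank one representations, averaged over the maximal torus \cite[Theorem 5.2]{RY}. The weight is a tensor product of positive trace class operators \cite[Proposition 4.3]{RY}. (They take $q>1$, but $G_q$ and $G_{1/q}$ are isomorphic compatibly with the maps $\res_i$.) In other words,
\[
h=\phi_1*\dots*\phi_n*h_T,
\]
where each state $\phi_j$ factors through some $\res_i$, and $h_T$ is the Haar state of the torus. Lemma \ref{l:rho} gives $\rho(h)\leq2\pi n$, and then $\|x-\epsilon(x)1\|\leq2\|x-h(x)1\|\leq4\pi nL(x)$.
\end{proof}

\begin{lemma}\label{l:power}
The element $a':=d(a^*)$ satisfies $\|a'\|\leq q^{1/2}$, and
\[
d\big((a^*)^m\big)=q^{(1-m)/2}\inn{m}\,a'(a^*)^{m-1},\qquad m\geq1.
\]
\end{lemma}
\begin{proof}
We have $a'=q^{-1/2}c_{v_-,E_sv_-}$ and $\|E_sv_-\|=1$, so the norm bound is \eqref{eq:norm}. In the submodule generated by $v_-\ot v_-$, the space of weight $\alpha_s-2\varpi$ is spanned by
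\[
E_s(v_-\ot v_-)=q^{-1/2}E_sv_-\ot v_-+q^{1/2}v_-\ot E_sv_- .
\]
Hence $v_-\ot E_sv_--qE_sv_-\ot v_-$ is orthogonal to this submodule. This means that $a^*a'=qa'a^*$, and the formula now follows from \eqref{eq:leibniz}.
\end{proof}

The next estimate is the main step. Its constant cannot be obtained from $\|r_m^{-1}\|$, which is unbounded as $q\to1$.

\begin{prop}\label{p:shrink}
For $q<1$, $f\in\cZ$ and $m\in\nn_0$ we have $\|d\sigma^m(f)\|\leq Cq^m\|df\|$.
\end{prop}
\begin{proof}
Let $\mathcal M\subseteq C(G_q)$ be the closed $Z$-bimodule generated by $d\cZ$. For $\zeta\in\cc$, define $R_m^\zeta$ on $\mathcal M$ by $R_m^\zeta(y):=r_m^\zeta yr_m^{-\zeta}$, and put $R_m:=R_m^1$.

Applying $d$ to $fa=a\sigma(f)$ gives $a\,d\sigma(f)=q\,d(f)a$, and hence $a^md\sigma^m(f)=q^md(f)a^m$. In terms of the isometry $U:=a^mr_m^{-1/2}$, this yields
\[
R_m^{1/2}\big(d\sigma^m(f)\big)=q^mU^*d(f)U .
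\]
It is therefore enough to show that $\|R_m^{-1/2}\|\leq C$. Since $R_m^\zeta$ is isometric for imaginary $\zeta$, the three lines theorem gives $\|R_m^{-1/2}\|\leq\|R_m^{-n}\|^{1/(2n)}$ for all $n\geq1$. So we only need to bound the spectral radius of $R_m^{-1}$.

By Lemma \ref{l:power} and \eqref{eq:leibniz}, $dr_m=q^{1/2}\inn{m}a'a\,\sigma(r_{m-1})$ for $m\geq1$. Together with \eqref{eq:r}, this gives $d(r_m)r_m^{-1}=\inn{m}\,d(r_1)r_1^{-1}$. For $g\in\cZ$, the identity $d(r_mg)=d(gr_m)$ shows that $(R_m-1)(dg)=[g,d(r_m)r_m^{-1}]$. Since each $R_m$ is a bimodule map, we conclude that
\begin{equation}\label{eq:linear}
R_m-1=\inn{m}(R_1-1)\quad\text{on }\mathcal M .
\end{equation}

Left and right multiplication by $Z$ generate a commutative unital Banach algebra of operators on $\mathcal M$. Let $\chi$ be one of its characters. It restricts to two characters $\tilde z,z$ of $Z$, and
\[
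\beta_m:=\chi(R_m)=\tilde z(r_m)/z(r_m)>0 .
\]
We must show that $\beta_m\geq c$. If $\beta_1\geq1$, then $\beta_m\geq1$ by \eqref{eq:linear}. Otherwise \eqref{eq:linear} gives
\[
\beta_m=\beta+(1-\beta)q^{2m}\qquad\text{for some }\beta\in[0,1),
\]
and it suffices to bound $\beta$ from below.

By Proposition \ref{p:sigma} there are polynomials $p,\tilde p$ of degree at most $\ell$ with $p(q^{2m})=z(\sigma^m(r_1))$ and $\tilde p(q^{2m})=\tilde z(\sigma^m(r_1))$. At the points $t=q^{2m}$, both take values in $[0,1]$ and are at least $1-2C_0t$, by \eqref{eq:height}. So they equal $1$ at the origin, and their derivatives there lie in $[-2C_0,0]$. By \eqref{eq:r} we have $\beta_{m+1}p(q^{2m})=\beta_m\tilde p(q^{2m})$ for all $m$. This gives the polynomial identity
\begin{equation}\label{eq:poly}
\big(\beta+(1-\beta)q^2t\big)\,p(t)=\big(\beta+(1-\beta)t\big)\,\tilde p(t).
\end{equation}
Comparing linear terms, we find
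\[
(1-\beta)(1-q^2)=\beta\big(p'(0)-\tilde p'(0)\big)\leq2C_0\beta .
\]
Thus $\beta>0$, and $\beta\geq c$ when $q\leq1/2$.

If $q\geq1/2$, each of the disjoint intervals $[8^{-j}/4,8^{-j}]$, $0\leq j\leq\ell$, contains a point $q^{2m}$. Interpolation at these points bounds the coefficients of $p$ by $C$. Since $p(0)=1$, the zeros of $p$ have modulus at least $c$. By \eqref{eq:poly}, one of them is $-\beta/(1-\beta)$. Hence $\beta\geq c$ in this case too.
\end{proof}

\begin{theorem}\label{t:transport}
For all $q\in(0,1]$ and all selfadjoint $f\in\cZ$,
\[
|f-\epsilon(f)1|\leq C\,L(f)\sqrt Y .
\]
\end{theorem}
\begin{proof}
Let $q<1$, and let $z$ be a character of $Z$. Suppose that $z_j:=z\sigma^{-j}$ extends to a character of $Z$ and that $C_0z(Y)<q^{2j}$. Proposition \ref{p:height} gives $z_j(aa^*)\geq1-C_0q^{-2j}z(Y)>0$. Since $aga^*=\sigma^{-1}(g)aa^*$ for $g\in\cZ$, the functional $z_{j+1}=z_j(a\cdot a^*)/z_j(aa^*)$ is then bounded, and so it also extends to a character.

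Let $m\in\nn_0$ be minimal with $q^{2m}\leq C_0z(Y)$, or arbitrary if $z(Y)=0$. By induction $z_m$ is a character of $Z$. Lemma \ref{l:diam} and Proposition \ref{p:shrink} give
\[
|z(f)-\epsilon(f)|=\big|(z_m-\epsilon)(\sigma^m(f))\big|\leq CL(\sigma^m(f))\leq Cq^mL(f).
\]
This proves the claim, letting $m\to\infty$ if $z(Y)=0$.

Let $q=1$. The $H$-orbits of $E_s$ and $F_s$ span $\fg/\fl$, so the Riemannian Lipschitz constant of $f$ is at most $CL(f)$. Moreover $2Y(g)=\|go_\theta-o_\theta\|^2$. The map $gH\mapsto go_\theta$ is a smooth embedding of a compact manifold and is therefore bi-Lipschitz. The claim follows.
\end{proof}

\section{Polynomial states concentrate at the counit}

We first treat the sphere, where the Fej\'er--Korovkin kernel gives an explicit constant.

\begin{prop}\label{p:kernelsphere}
Let $G=SU(2)$. For all $q\in(0,1]$ and $N\in\nn_0$ there is a non-zero $\xi\in\cO^{\leq N}$ with
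\[
\omega_\xi(A)^{1/2}\leq\frac{e\pi}{2[N+1]}.
\]
\end{prop}
\begin{proof}
Write $N=m+n$, with $m=0$ if $q=1$. The characters $\chi_j$ of the irreducible corepresentations are orthonormal for $h$. They satisfy $\chi_1=a+a^*$ and $\chi_1\chi_j=\chi_{j-1}+\chi_{j+1}$. Put
\[
\vartheta:=\frac{\pi}{n+2},\qquad\eta:=\sum_{j=0}^n\sin\big((j+1)\vartheta\big)\chi_j,\qquad\xi:=a^m\eta .
\]
Then $\xi\neq0$ by Lemma \ref{l:inv}. We have $\omega_\eta(a+a^*)=2\cos\vartheta$, so
\[
\omega_\eta(A)=1-\omega_\eta(aa^*)\leq1-|\omega_\eta(a)|^2\leq\sin^2\vartheta .
\]
The element $r_m=\prod_{j=1}^m(1-q^{2j}A)$ is a non-increasing function of $A$. Chebyshev's inequality for oppositely ordered functions therefore gives
\[
\omega_\xi(A)=q^{2m}\frac{\omega_\eta(Ar_m)}{\omega_\eta(r_m)}\leq q^{2m}\sin^2\vartheta .
\]

It remains to choose $n$ such that $q^m[N+1]\sin\vartheta\leq e\pi/2$. Write $q=e^{-\tau}$, so that $[N+1]=\sinh((N+1)\tau)/\sinh\tau$ for $\tau>0$.
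\begin{itemize}
\item If $(N+1)\tau\leq1$, take $n=N$. Then $[N+1]\leq(N+1)\sinh1\leq e(n+2)/2$.
\item If $\tau\leq1<(N+1)\tau$, take $n=\lfloor1/\tau\rfloor-1$. Then $q^m[N+1]\leq e^{(n+1)\tau}/(2\tau)\leq e(n+2)/2$.
\item If $\tau>1$, take $n=0$. Then $q^m[N+1]\leq(1-e^{-2})^{-1}<2$.\qedhere
\end{itemize}
\end{proof}

In general we use Jackson's kernel instead.

\begin{prop}\label{p:kernel}
For all $q\in(0,1]$ and $N\in\nn_0$ there is a non-zero $\xi\in\cO^{\leq N}$ with $\omega_\xi(Y)\leq C[N+1]^{-2}$.
\end{prop}
\begin{proof}
Put $D:=\dim\fg\geq3$, and let $\chi=\chi^*$ be the character of $V_\theta$. The element $T:=(D-\chi)/(2D)$ satisfies $0\leq T\leq1$. Computing $\chi$ in an orthonormal basis containing $o_\theta$ shows that $Y\leq2DT$. The moments of $T$ under $h$ are determined by the fusion rules, so its distribution does not depend on $q$. For $q=1$ we have $T(g)=\|\operatorname{Ad}g-1\|_{\mathrm{HS}}^2/(4D)$. The distribution therefore gives $[0,t^2]$ a mass between $ct^D$ and $Ct^D$ for $0<t\leq1$.

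For odd $k$, define a polynomial $p_k$ of degree $D(k-1)/2$ by
\[
p_k(\sin^2\vartheta)=\Big(\frac{\sin k\vartheta}{k\sin\vartheta}\Big)^{D}.
\]
Then $|p_k(t^2)|\leq\min\{1,(kt)^{-D}\}$ for $0<t\leq1$, and $p_k(t^2)\geq(2/\pi)^D$ for $0\leq t\leq1/k$. A dyadic decomposition gives
\[
h\big(p_k(T)^2\big)\geq ck^{-D},\qquad h\big(Tp_k(T)^2\big)\leq C\sum_{j\geq0}(2^j/k)^{D+2}\,2^{-2Dj}\leq Ck^{-D-2}.
\]
Given $n\in\nn_0$, take the largest odd $k$ with $D(k-1)\leq n$. Then $\eta:=p_k(T)$ lies in $\cO^{\leq n}$, and $\omega_\eta(Y)\leq C_1(n+1)^{-2}$ for a constant $C_1$. With $n=N$, this settles the case $q=1$.

For $q<1$, put $C_2:=\max\{1,2C_0C_1\}$ and
\[
n:=\min\Big\{N,\Big\lfloor\frac{C_2q^2}{1-q^2}\Big\rfloor\Big\},\qquad m:=N-n,\qquad\xi:=a^m\eta .
\]
Then $q^{-2n}\leq\exp(n(1-q^2)/q^2)\leq e^{C_2}$. If $m>0$, then $n+1\geq C_2q^2/(1-q^2)$, and in particular $2(n+1)\geq1/(1-q^2)$. So $\inn{N+1}\leq2(n+1)$ in all cases. By \eqref{eq:r} and \eqref{eq:height},
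\[
1-r_m=\sum_{j<m}r_j\big(1-\sigma^j(r_1)\big)\leq\frac{C_0q^2}{1-q^2}\,Y .
\]
For $m>0$ this gives $\omega_\eta(r_m)\geq1-C_0C_1/C_2\geq1/2$, and for $m=0$ the same bound is trivial. Therefore
\[
\omega_\xi(Y)=q^{2m}\frac{\omega_\eta(r_mY)}{\omega_\eta(r_m)}\leq\frac{2C_1q^{2m}}{(n+1)^2}\leq\frac{Cq^{2N}}{\inn{N+1}^2}=\frac{C}{[N+1]^2}.\qedhere
\]
\end{proof}

\section{Polynomials satisfy a Bernstein inequality}

By equivariance, the Bernstein inequality reduces to a question about polynomials in one variable which are bounded on a geometric progression. We put $\kappa:=1/(1-q^2)\in(1,\infty]$.

\begin{lemma}\label{l:lagrange}
Let $q<1$, and let $g$ be a polynomial of degree at most $n$ with $|g(q^{-2j})|\leq1$ for $0\leq j\leq n$. Then $|g(t)|\leq e^{(|t|+5)\kappa}$ for all $t\in\cc$.
\end{lemma}
\begin{proof}
Put $\Pi:=\prod_{i\geq1}(1-q^{2i})$. Since $1-q^{2k}\geq kq^{2k}/\kappa$, we have
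\[
-\log\Pi=\sum_{k\geq1}\frac{q^{2k}}{k(1-q^{2k})}\leq2\kappa .
\]
The $j$-th Lagrange polynomial is $\prod_{i\neq j}(1-q^{2i}t)/(1-q^{2(i-j)})$. Its numerator has modulus at most $e^{|t|\kappa}$, and its denominator has modulus at least $q^{-j(j+1)}\Pi^2$. Summing over $j$ gives $|g(t)|\leq\kappa e^{(|t|+4)\kappa}$.
\end{proof}

For a polynomial $p$, put
\[
\|p\|_*:=\|Bp(A)\|=\sup_{t\in\spec A}\sqrt{t(1-q^2t)}\,|p(t)| .
\]
On the sphere, $\epsilon d$ is a point derivation at $\epsilon$. Since $dA=ab$, $dB=q^{-1}a^2$ and $dB^*=-b^2$, it takes the value $q^{-1}$ on $B$ and vanishes on every other basis monomial.

\begin{lemma}\label{l:onevar}
If $q\in(0,1]$, $N\geq1$ and $\deg p<N$, then $|p(0)|\leq C[N]\,\|p\|_*$.
\end{lemma}
\begin{proof}
We begin with a bound which is sharp only in low degrees. Let $\|x\|_2:=h(x^*x)^{1/2}$. By \cite[Section 2.1]{AKK1}, the space $F_q^n$ has an orthogonal basis $u^{2k}_{ik}$, where $0\leq k\leq n$ and $0\leq i\leq2k$, with
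\[
\|u^{2k}_{ik}\|_2^2=\frac{q^{2(k-i)}}{[2k+1]},\qquad\epsilon(u^{2k}_{ik})=\delta_{ik},\qquad\inn{E,u^{2k}_{ik}}=\delta_{i,k+1}\sqrt{[k][k+1]} .
\]
We have $\sum_{k\leq n}[2k+1]=[n+1]^2$. On $(F_q^n,\|\cdot\|_2)$, the functional $\epsilon$ therefore has norm $[n+1]$, and $\epsilon d$ has norm at most $[n+1]^2$. Choose $\zeta\in F_q^n$ with $\epsilon(\zeta)=1$ and $\|\zeta\|_2=1/[n+1]$. If $\deg g<n$, then $Bg(A)\zeta$ lies in $F_q^{2n}$, and $\epsilon d$ takes the value $q^{-1}g(0)$ on it. Hence
\[
|g(0)|\leq\frac{[2n+1]^2}{[n+1]}\|g\|_*\leq4(n+1)q^{-4n}\|g\|_* .
\]
For $q\geq1/2$ we have $q^{-1}\leq e^{1/\kappa}$, and so
\begin{equation}\label{eq:low}
|g(0)|\leq4(n+1)e^{4n/\kappa}\|g\|_*\qquad(q\geq1/2,\ \deg g<n).
\end{equation}
This proves the lemma when $q\geq1/2$ and $N\leq\kappa$, which includes $q=1$.

Now let $q<1$ and $\|p\|_*=1$, and put $g(t):=q^{N-1}p(q^{2N-2}t)$. Then $\|g\|_*\leq1$, and $|g(q^{-2j})|\leq\sqrt\kappa\leq e^{\kappa}$ for $0\leq j<N$. By Lemma \ref{l:lagrange},
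\[
|g(t)|\leq e^{(|t|+6)\kappa},\qquad t\in\cc .
\]
If $q\leq1/2$, this gives $|p(0)|\leq Cq^{1-N}\leq C[N]$.

In the remaining case, $q\geq1/2$ and $N\geq\kappa$. By Cauchy's estimate on $|t|=e$, the $k$-th coefficient of $g$ has modulus at most $e^{9\kappa-k}$. Let $g_0$ be the part of $g$ of degree less than $n:=\lceil9\kappa\rceil$. Then $|g-g_0|\leq2$ on $[0,1]$, so $\|g_0\|_*\leq3$. Applying \eqref{eq:low} to $g_0$ gives $|g(0)|\leq C\kappa$. Finally $[N]=q^{1-N}\kappa(1-q^{2N})$ and $q^{2N}\leq e^{-1}$, so $|p(0)|\leq C[N]$.
\end{proof}

\begin{theorem}\label{t:bernstein}
On $M_q$ we have $L(y)\leq C[N+1]\,\|y\|$ for all $y\in F_q^N$.
\end{theorem}
\begin{proof}
We may assume $N\geq1$. Consider first the sphere. The circle action which fixes $A$ and rotates $B$ has contractive spectral projections. The component of $y$ of weight one is $Bp(A)$ with $\deg p<N$. By Lemma \ref{l:onevar} and the inequality $q^{-1}[N]\leq[N+1]$,
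\[
|\epsilon(dy)|=q^{-1}|p(0)|\leq C[N+1]\,\|y\| .
\]
Composing with $\res_s$ gives the same bound for $\epsilon d$ on $M_q$. For a functional $\phi$ of norm one we have $y_\phi\in F_q^N$, $\|y_\phi\|\leq\|y\|$ and $\phi(dy)=\epsilon(d(y_\phi))$. This bounds $\|dy\|$, and the same argument applies to $y^*$.
\end{proof}

For the lower bounds we need this inequality on a strictly larger space. When $q$ is small, $F_q^{N+1}$ is too large for the purpose.

\begin{cor}\label{c:larger}
There is a finite dimensional $*$-invariant subspace $\cG\subseteq\cO(M_q)$, properly containing $F_q^N$, on which $L\leq C[N+1]\,\|\cdot\|$.
\end{cor}
\begin{proof}
The selfadjoint element $x:=a^{N+1}(a^*)^{N+1}$ lies in $F_q^{N+1}$. It does not lie in $F_q^N$, because
\[
\res_s(x)=\prod_{j=0}^N(1-q^{-2j}A).
\]
For $q\geq1/2$ we have $[N+2]\leq3[N+1]$, and we take $\cG:=F_q^{N+1}$.

For $q\leq1/2$ we take $\cG:=F_q^N\oplus\cc x$. By Lemma \ref{l:power},
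\[
dx=q^{-N-1/2}\inn{N+1}\,a^{N+1}a'(a^*)^N,
\]
so $L(x)\leq[N+1]$. In view of Theorem \ref{t:bernstein} and $\|x\|\leq1$, it suffices to show that $\dist(x,F_q^N)\geq c$.

Let $y\in F_q^N$ and $\varepsilon:=\|x-y\|$. Restricting $y$ to the sphere and averaging over the circle gives $f(A)$ with $\deg f\leq N$. We have $|1-f(0)|\leq\varepsilon$, and $|f(q^{2j})|\leq\varepsilon$ for $0\leq j\leq N$. Lemma \ref{l:lagrange}, applied to $f(q^{2N}t)/\varepsilon$, gives $1-\varepsilon\leq e^{5\kappa}\varepsilon$. Since $\kappa\leq4/3$, we get $\varepsilon\geq c$.
\end{proof}

\section{Proofs of the main results}

In each case $J_N$ is a zonal convolution $J_{\omega_\xi}$ with $\xi\in\cO^{\leq N}$. It takes values in the finite dimensional space $F_q^N$ by \eqref{eq:range}. By \eqref{eq:limit} and its analogue for $L_W$, the estimates for $J_N$ therefore only need to be checked on polynomials.

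\begin{proof}[Proof of Theorem \ref{A}]
Take $\xi$ from Proposition \ref{p:kernelsphere}. By Lemmas \ref{l:rho} and \ref{l:interval} and the Cauchy--Schwarz inequality,
\[
\|x-J_Nx\|\leq\pi\,\omega_\xi(\sqrt A)\,L(x)\leq\frac{e\pi^2}{2[N+1]}L(x)\leq\frac{14}{[N+1]}L(x).
\]
Propositions \ref{p:contr} and \ref{p:equiv} give $L(J_Nx)\leq L(x)$. Since $L^{\max}\leq L_{D_q}^{\max}$, both inequalities of the theorem follow. The bound on the distance is Lemma \ref{l:dist}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The seminorm $L_{D_q}^{\max}$ agrees with $L$ on polynomials. Apply Lemma \ref{l:dist}(ii) to the space $\cG$ of Corollary \ref{c:larger}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $\xi$ from Proposition \ref{p:kernel}. By Lemma \ref{l:rho} and Theorem \ref{t:transport},
\[
\|x-J_Nx\|\leq C\,\omega_\xi(Y)^{1/2}L(x)\leq\frac{C}{[N+1]}L(x),
\]
which proves (i). Part (ii) is Theorem \ref{t:bernstein}.

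The case $N=0$ of (i) shows that the kernel of $L^{\max}$ is $\cc1$ and that its unit ball is bounded modulo scalars. Letting $N\to\infty$ shows that the ball is totally bounded modulo scalars. So $L^{\max}$ is a Lip-norm, and (iii) follows from Corollary \ref{c:larger} and Lemma \ref{l:dist}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The comparison of the seminorms is Proposition \ref{p:equiv}, and the contraction property is Proposition \ref{p:contr}. Since $L^{\max}\leq L_W^{\max}$, the latter is a Lip-norm for which Theorem \ref{C}(i) holds. Lemma \ref{l:dist}(i) gives the upper bound on the distance. Lemma \ref{l:dist}(ii), applied to $\cG$ with $\Lambda=Cq^{-C}[N+1]$, gives the lower bound.
\end{proof}

\end{document}
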